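\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}
\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmagain}{Theorem~\ref{thm:main}}
\newcommand{\mi}[1]{\langle #1\rangle}
\newcommand{\axiom}[1]{\medskip\noindent\emph{\textbf{#1}}:}

\begin{document}

\begin{center}
{\Large\bf Borda Ownership via Parity}

\bigskip
(Claude. Autonomous unpublished manuscript)
\end{center}

\medskip
{\small\noindent{\bf Abstract.}
Under Borda ownership, two agents settle each menu by taking whichever of their two favorites is better ranked by the other agent. Bhardwaj and LiCalzi (2026) characterize this behavior by seven axioms. We give a short and self-contained proof of their theorem. The two orders are recovered in one pass from choices over pairs and triplets, by a parity count on cycles of length three and four. The same construction yields identification.
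}

\section{Introduction}\label{sec:intro}

A decision maker who is torn between two rankings need not act as a maximizer of either. Since \citet{KRS}, many models have explained such behavior by appealing to several rationales. \citet{BL}, henceforth BL, ask which rationale \emph{owns} the decision on each menu. Their main theorem axiomatizes \emph{Borda ownership}, where control goes to the agent whose favorite is more acceptable to the other one.

The hard part of the theorem is to extract two orders from the observed choices. BL's argument, the only one we know, builds them by inserting one alternative at a time, and verifies after each insertion that they are well defined, transitive, and in agreement with the data. We replace this induction with a parity argument. An example conveys the idea.

\smallskip\noindent
\textbf{Example.} Binary choices reveal that both agents prefer $y$ and $z$ to $w$, and that they disagree on the other four pairs from $\{x,y,z,w\}$. The choice from $\{x,y,z\}$ reveals that both place $y$ between $x$ and $z$. Call Agent~1 the one who prefers $x$ to $y$. She must then prefer $y$ to $z$. She must also prefer $x$ to $z$ and to $w$, or else the agents would place $x$ in the middle of a triplet that they rank in opposite ways. So her order is $x,y,z,w$, and the other order is $z,y,w,x$.

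\smallskip
In general, knowing who takes which side in one disagreement settles every disagreement that shares an alternative with it. The only danger is that these inferences contradict each other along a cycle. We show that it is enough to inspect cycles of length three and four, and that neither can produce a contradiction. Once the orders are available, each menu is handled by a single computation.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:lit} discusses earlier work and the origin of our tools. Section~\ref{sec:char} states the axioms and the theorem, and explains the proof. Section~\ref{sec:ident} derives identification, and Section~\ref{sec:end} offers closing remarks. Complete proofs are in the Appendix.

\section{The model}\label{sec:model}

The set $X$ of alternatives is finite, with $|X|\ge2$, and its non-empty subsets are called \emph{menus}. A \emph{choice correspondence} $c$ selects a non-empty set $c(A)\subseteq A$ from each menu $A$. An \emph{order} is an asymmetric and transitive relation on $X$ that ranks any two distinct alternatives. A \emph{profile} is a pair of orders ${\succ}=(\succ_1,\succ_2)$.

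Given a profile and a menu $A$, let $t_i=\max(A,\succ_i)$ for $i=1,2$. We call $t_1$ and $t_2$ the \emph{tops} of $A$; they may coincide. The Borda count of $x$ for Agent~$i$ is $b_i(x,A)=|\{z\in A: x\succ_i z\}|$.

\begin{mydef}
The profile $\succ$ \emph{generates} the choice correspondence
\[
c_\succ(A)=
\begin{cases}
\{t_1\} & \text{if } b_2(t_1,A)>b_1(t_2,A),\\
\{t_2\} & \text{if } b_2(t_1,A)<b_1(t_2,A),\\
\{t_1,t_2\} & \text{otherwise.}
\end{cases}
\]
We say that $c$ \emph{respects Borda ownership} if $c=c_\succ$ for some profile $\succ$.
\end{mydef}

Three relations are read off from any choice correspondence $c$. For $x\ne y$, we write $x\gg y$ ($x$ \emph{dominates} $y$) if $c(\{x,y\})=\{x\}$, and $x\parallel y$ (they are \emph{incomparable}) if $c(\{x,y\})=\{x,y\}$. Exactly one of $x\gg y$, $y\gg x$ and $x\parallel y$ holds. For distinct $x,y,z$, we write $x\mi{y}z$ ($y$ is \emph{intermediate} between $x$ and $z$) if the three are pairwise incomparable and $c(\{x,y,z\})=\{x,z\}$. This relation is symmetric in $x$ and $z$, and no triplet has two intermediates.

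The \emph{incomparability graph} $G$ has vertex set $X$ and an edge for each incomparable pair. A \emph{chord} of a cycle is an edge joining two vertices that are not consecutive on it.

\section{Borda ownership and order theory}\label{sec:lit}

This section places the argument in the literature. The proofs do not rely on any result cited here.

The closest work is BL. Their inductive construction adapts the one used by \citet{CE} for fallback bargaining, from which most of the axioms also derive. It sorts $X$ into layers and sublayers, takes six lemmas and an auxiliary proposition, and ends with a case analysis on the position of the last alternative inserted. We dispense with this apparatus, but keep two of BL's ideas. First, in one of their subcases they split a menu into four parts and rebuild it from its two tops; our Step~3 applies this computation to every menu with distinct tops. Second, their identification proof compares two given representations by moving along adjacent edges of $G$; we use the same movement to show that a representation exists.

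\citet{DM} prove that a partial order is the intersection of two orders exactly when its incomparable pairs can be oriented transitively. Our Step~2 repeats their passage from an orientation to two orders. Two-agent Pareto relations are studied in economics by \citet{Sprumont}, who uses a notion of intermediateness, and by \citet{Candeal}, who postulates a decomposition of the alternatives incomparable to a given one. \citet{EI} reduce two-agent Pareto rationalizability to graph coloring. Our task differs in that the orders must also reproduce a prescribed intermediate in each triangle of $G$.

Parity conditions on cycles are a classical way to recover an order. They appear in \citet{GH} for transitive orientations, and in \citet{Altwegg} and \citet{Lihova} for betweenness. \citet{Courcelle} shows that, for the betweenness of an arbitrary partial order, no finite list of first-order axioms can replace them. Our setting is easier because incomparability graphs have no chordless cycles of length five or more, a known fact \citep{Gallai} that we reprove as Lemma~\ref{lem:holes}. Reversing signs along a spanning forest and reducing to chordless cycles, as in Lemma~\ref{lem:parity}, are standard devices from the theory of balanced signed graphs \citep{Harary,Zaslavsky}. Our contribution is to observe that three of BL's axioms supply exactly what these devices need.

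\section{Characterization}\label{sec:char}

We keep BL's axioms and their names, but arrange them in two groups. The first group involves only pairs and triplets.

\axiom{Pairwise Consistency (PC)} The relation $\gg$ is transitive.

\axiom{Existence of an Intermediate (EI)} Any three pairwise incomparable alternatives satisfy $|c(\{x,y,z\})|=2$; that is, one of them is intermediate between the other two.

\axiom{Staying Intermediate (SI)} Whenever $x\mi{y}z$ and $w\notin\{x,y,z\}$ is incomparable to $y$, at least one of $x\mi{y}w$ and $z\mi{y}w$ holds.

\medskip
The second group concerns arbitrary menus. Two axioms remove alternatives from the choice, and two describe how it responds when the menu grows.

\axiom{Efficiency (EFF)} No element of $c(A)$ is dominated by an element of $A$.

\axiom{No Better Intermediate (NBI)} No element of $c(A)$ is intermediate between two elements of $c(A)$.\footnote{This is the axiom as BL formally state it. Their informal description is stronger, since it excludes intermediates between any two elements of $A$. We use only the weaker version for sufficiency and prove necessity of the stronger one, so the theorem holds under both readings.}

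\axiom{Attraction (ATT)} Whenever $y\notin A$ is dominated by some $x\in c(A)$, we have $c(A\cup\{y\})=\{z\in c(A): z\gg y\}$.

\axiom{Expansion (EXP)} Suppose that $x,y\in c(A)$.
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=3pt]
\item For $z,w\notin A$ with $x\gg z$, $y\parallel z$, $y\gg w$ and $x\parallel w$, both $x$ and $y$ belong to $c(A\cup\{z,w\})$.
\item For $z\notin A$ with $x\mi{z}y$, both $x$ and $y$ belong to $c(A\cup\{z\})$.
\end{enumerate}

\medskip
The following is the main theorem of BL (Section~5). We prove it in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
The axioms PC, EI, SI, EFF, NBI, ATT and EXP are jointly necessary and sufficient for a choice correspondence to respect Borda ownership.
\end{theorem}

The two groups of axioms do separate jobs, and the next notion is the only link between them.

\begin{mydef}
A profile $\succ$ \emph{fits} $c$ if, for all $x,y,z$:
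\begin{enumerate}[label=\textup{(F\arabic*)},itemsep=0pt,topsep=3pt]
\item $x\gg y$ if and only if $x\succ_1y$ and $x\succ_2y$;
\item $x\mi{y}z$ if and only if $x\succ_iy\succ_iz$ and $z\succ_{3-i}y\succ_{3-i}x$ for some $i$.
\end{enumerate}
\end{mydef}

The first group delivers a profile that fits. By EI and SI, the neighbors of each alternative $y$ in $G$ fall into two sides, with $y$ intermediate exactly between neighbors on opposite sides. We must decide which side Agent~1 ranks above $y$, and these decisions must be compatible across edges. This can be done if, along every chordless cycle, an even number of vertices fail to be intermediate between their two neighbors. That number is two for a triangle and four for a chordless square, and PC leaves no other chordless cycle to consider. The second group then ensures that any profile that fits $c$ also generates it.

\section{Identification}\label{sec:ident}

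The construction leaves one binary decision open in each connected component of $G$. Hence it also recovers the identification result in BL (Section~6.3), whose blocks are these components. The proof is in Appendix~\ref{app:ident}.

\begin{proposition}\label{prop:ident}
Let $c=c_\succ$. The profiles that generate $c$ are exactly those obtained from $\succ$ by exchanging the two agents' comparisons inside some components of $G$. There are $2^m$ of them, where $m$ counts the components with at least two alternatives.
\end{proposition}

Exchanging the comparisons in all components merely renames the agents. The profile is therefore unique up to renaming exactly when $m\le1$.

\section{Conclusions}\label{sec:end}

The characterization of Borda ownership splits into a parity statement about pairs and triplets and a count on each menu. The first part makes no use of Borda counts. It needs only a strict partial order and, in each triplet of pairwise incomparable alternatives, one designated element that obeys SI. It can therefore be reused in other two-agent models where triplets reveal their middle element in a different way.

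\appendix
\section{Appendix}

Let $d(t,A)=|\{z\in A: t\gg z\}|$. If a profile satisfies (F1) and $t$ is the top of $A$ for one agent, then the other agent ranks $t$ above $z\in A$ exactly when $t\gg z$. Hence, under (F1),
\begin{equation}\label{eq:count}
c_\succ(A)\text{ consists of the tops $t$ of $A$ with the largest } d(t,A).
\end{equation}

\subsection{Proof for Section~\ref{sec:char}}\label{app:main}

\begin{thmagain}
The axioms PC, EI, SI, EFF, NBI, ATT and EXP are jointly necessary and sufficient for a choice correspondence to respect Borda ownership.
\end{thmagain}

\noindent\emph{Proof. (Necessity)} Let $c=c_\succ$. If the agents agree on a pair, their common top is chosen; if they disagree, both alternatives are chosen. This gives (F1), and with it PC and EFF. A triplet is thus pairwise incomparable exactly when the agents rank it in opposite ways. In this case its tops are its two ends, and both are chosen by~\eqref{eq:count}. This gives EI and (F2).

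By (F2), an intermediate between two elements of $A$ is not a top of $A$, so NBI holds. For SI, let $x\succ_iy\succ_iz$ and $z\succ_{3-i}y\succ_{3-i}x$, and let $w\parallel y$. If $y\succ_iw$, then $w\succ_{3-i}y$ and $x\mi{y}w$. If $w\succ_iy$, then $y\succ_{3-i}w$ and $z\mi{y}w$.

In ATT and EXP, each agent ranks every added alternative below some element of $A$. So the tops do not change, and we only need to track $d$ in~\eqref{eq:count}. In ATT, the top $x$ has the largest count and gains one, while any top gains one if it dominates $y$ and nothing otherwise. A top is therefore chosen afterwards exactly when it was chosen before and dominates $y$. In EXP, the premises force $x\ne y$, so these are the two tops and their counts are equal. Both gain one in part~(i), and neither gains in part~(ii).

\medskip\noindent
\emph{(Sufficiency)} Assume the seven axioms. Step~1 attaches signs to the edges of $G$, Step~2 turns them into a profile that fits $c$, and Step~3 shows that any such profile generates $c$.

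\medskip\noindent
\emph{Step 1.} A \emph{labeling} specifies a sign $s_y(x)\in\{+1,-1\}$ for each vertex $y$ of $G$ and each neighbor $x$ of $y$, in such a way that, for distinct neighbors $x,z$ of $y$,
\begin{equation}\label{eq:sides}
x\mi{y}z \iff s_y(x)\ne s_y(z).
\end{equation}

\begin{lemma}\label{lem:sides}
A labeling exists.
\end{lemma}

\begin{proof}
Fix $y$. For distinct neighbors $x,z,w$ of $y$, we claim that either none or exactly two of $x\mi{y}z$, $x\mi{y}w$ and $z\mi{y}w$ hold. SI rules out exactly one. If all three hold, then $x,z,w$ are pairwise incomparable, and by EI we may assume $x\mi{w}z$. Since $w\parallel y$, SI gives $x\mi{w}y$ or $z\mi{w}y$. Then $\{x,y,w\}$ or $\{z,y,w\}$ has both $y$ and $w$ as intermediates, which is impossible.

Now fix a neighbor $w$ of $y$, if there is one. Set $s_y(x)=-1$ when $x\mi{y}w$, and $s_y(x)=+1$ for all other neighbors $x$, including $w$. Then~\eqref{eq:sides} holds by definition if $w\in\{x,z\}$, and by the claim otherwise.
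\end{proof}

\begin{lemma}\label{lem:holes}
Every chordless cycle of $G$ has length three or four.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be a chordless cycle with $n\ge5$, with indices taken modulo~$n$. Each $v_i$ is comparable under $\gg$ to both $v_{i+2}$ and $v_{i+3}$. Suppose $v_i\gg v_{i+2}$. Then $v_i\gg v_{i+3}$, or else PC would give $v_{i+3}\gg v_{i+2}$. In turn $v_{i+1}\gg v_{i+3}$, or else PC would give $v_i\gg v_{i+1}$. Reversing the numbering if needed, we may assume $v_1\gg v_3$, and so $v_i\gg v_{i+2}$ for all $i$. But then $v_1\gg v_3\gg\dots\gg v_{2n+1}=v_1$, which is impossible for a transitive and asymmetric relation.
\end{proof}

We will read $s_y(x)=+1$ as saying that Agent~1 ranks $x$ above $y$. Accordingly, we call an edge $\{x,y\}$ a \emph{conflict} if $s_y(x)=s_x(y)$.

\begin{lemma}\label{lem:parity}
Some labeling has no conflicts.
\end{lemma}

\begin{proof}
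Take any labeling, and note that reversing all the signs $s_y(\cdot)$ at a vertex $y$ preserves~\eqref{eq:sides}. Choose a rooted spanning tree in each component of $G$. Moving outward from the root, reverse the signs at a vertex whenever the edge to its parent is a conflict. In the resulting labeling, no tree edge is a conflict.

Suppose that some other edge is a conflict. Together with the tree, it closes a cycle with exactly one conflict. So we may choose a shortest cycle $v_1,\dots,v_n$ whose number $k$ of conflicts is odd. It is chordless, because a chord would split it into two shorter cycles with $k$ or $k+2$ conflicts in total, and one of them would have an odd number.

Let $r$ count the indices $i$ with $v_{i-1}\mi{v_i}v_{i+1}$. Multiplying the $2n$ signs along the cycle, first edge by edge and then vertex by vertex, we get
\[
(-1)^{n-k}=\prod_{i=1}^n s_{v_i}(v_{i+1})\,s_{v_{i+1}}(v_i)
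=\prod_{i=1}^n s_{v_i}(v_{i-1})\,s_{v_i}(v_{i+1})=(-1)^r,
\]
where the last equality is~\eqref{eq:sides}. Hence $n-r$ is odd. By Lemma~\ref{lem:holes}, $n$ is $3$ or $4$. If $n=3$, then $r=1$ by EI. If $n=4$, then $r=0$, because opposite vertices are comparable. In both cases $n-r$ is even, a contradiction.
\end{proof}

\noindent
\emph{Step 2.} Take any labeling without conflicts, and write $x\to y$ if $x\parallel y$ and $s_y(x)=+1$. Each edge of $G$ receives exactly one direction, and~\eqref{eq:sides} becomes
\begin{equation}\label{eq:arrow}
x\mi{y}z \iff x\to y\to z\ \text{ or }\ z\to y\to x.
\end{equation}
The relation $\to$ is transitive. Indeed, $x\to y\to z$ gives $x\mi{y}z$, and hence $x\parallel z$. If $z\to x$, then $z\to x\to y$ would make $x$ a second intermediate of the same triplet. So $x\to z$. Define
\[
x\succ_1y \iff x\gg y\ \text{ or }\ x\to y,
\qquad\quad
x\succ_2y \iff x\gg y\ \text{ or }\ y\to x.
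\]
Each $\succ_i$ ranks every pair of distinct alternatives in exactly one way, and is the union of two transitive relations. If it were not transitive, it would contain a cycle of length three. Two consecutive comparisons in this cycle would belong to the same transitive relation, and would imply the reverse of the third. Thus $\succ_1$ and $\succ_2$ are orders. They satisfy (F1) by construction. Since $x\to y$ means that $x\succ_1y$ and $y\succ_2x$, condition (F2) is~\eqref{eq:arrow}.

\medskip\noindent
\emph{Step 3.} Let $\succ$ be any profile that fits $c$. Fix a menu $A$, with tops $x=\max(A,\succ_1)$ and $y=\max(A,\succ_2)$. If $x=y$, then $x$ dominates the rest of $A$, and EFF gives $c(A)=\{x\}=c_\succ(A)$.

Suppose $x\ne y$. By (F1), $x\parallel y$ and no element of $A$ dominates either of them. Split $A\setminus\{x,y\}$ into the sets $D$, $D_x$, $D_y$ and $I$ of alternatives dominated by both tops, by $x$ only, by $y$ only, and by neither. Each $z\in I$ satisfies $x\succ_1z\succ_1y$ and $y\succ_2z\succ_2x$ by (F1), so $x\mi{z}y$ by (F2). By symmetry between the agents, assume $|D_x|\ge|D_y|$, and choose $E\subseteq D_x$ with $|E|=|D_y|$. By~\eqref{eq:count}, $c_\succ(A)$ is $\{x,y\}$ if $E=D_x$, and $\{x\}$ otherwise.

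We compute $c(A)$ by rebuilding $A$ from the pair $\{x,y\}$, where both tops are chosen.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=3pt]
\item Add the elements of $I$ one at a time, and then those of $E$ and $D_y$ in pairs, one from each set. By EXP, both $x$ and $y$ remain chosen. In the resulting menu, NBI excludes $I$ and EFF excludes $E\cup D_y$, so the choice is exactly $\{x,y\}$.
\item Add the elements of $D$ one at a time. By ATT, the choice stays $\{x,y\}$.
\item Add the elements of $D_x\setminus E$, if any, one at a time. By ATT, the choice becomes $\{x\}$ at the first addition and stays there.
\end{enumerate}
The final menu is $A$, and therefore $c(A)=c_\succ(A)$. \qed

\subsection{Proof for Section~\ref{sec:ident}}\label{app:ident}

\begin{proof}[Proof of Proposition~\ref{prop:ident}]
By the necessity argument and Step~3, a profile generates $c$ exactly when it fits $c$. Step~2 is a bijection from labelings without conflicts to profiles that fit: its inverse sets $s_y(x)=+1$ for a neighbor $x$ of $y$ exactly when $x\succ_1y$.

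By~\eqref{eq:sides}, any two labelings are either equal or opposite at each non-isolated vertex. If neither has conflicts, the same case occurs at both ends of each edge, and hence throughout each component. Conversely, reversing all signs in a component creates no conflict. This reversal exchanges the two agents' comparisons inside the component, and it alters the profile exactly when the component has an edge.
\end{proof}

\end{document}
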